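\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}

\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\D}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of Two Cubes and Sum Rules of Bessel Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorems on the
Bailey--Borwein--Broadhurst--Glasser sum rule, the Crandall numbers, and their
generalizations. A semicircular contour identifies the integrals with
coefficients in the powers of one formal series, and the factorization of
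$p^3+q^3$ shows that the square of this series has integer coefficients. The
second step removes the need for Domb numbers and for Rogers' hypergeometric
identity.
\end{abstract}

\maketitle

\section{Introduction}

For $t>0$, write
\[
I_0(t)=\frac1\pi\int_0^\pi e^{t\cos\theta}\D\theta,\qquad
K_0(t)=\int_0^\infty e^{-t\cosh u}\D u
\]
for the modified Bessel functions of order zero. Many Feynman diagrams in two
dimensions reduce to the \emph{Bessel moments}
\[
\IKM(a,b;c):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^c\D t
\]
(see \cite{BBBG,Broadhurst2016}). A single moment is usually hard to evaluate,
but certain linear combinations turn out to be zero, or to be integers. The two
statements below were found numerically, and were proved by Zhou \cite{Zhou} in
2017.

\begin{conjecture}[B$^3$G sum rule {\cite[(220)]{BBBG}}]\label{conj:B3G}
If $n$ and $k$ are integers with $n\ge2k\ge2$, then
\begin{equation}\label{eq:Z}
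Z_{2n,n-2k}:=\sum_{m=0}^{\lfloor n/2\rfloor}(-1)^m\binom n{2m}
\int_0^\infty[\pi I_0(t)]^{n-2m}[K_0(t)]^{n+2m}t^{n-2k}\D t
\end{equation}
is zero.
\end{conjecture}

\begin{conjecture}[Broadhurst--Mellit {\cite[(149)]{Broadhurst2016}}]
\label{conj:BM}
The Crandall numbers
\begin{equation}\label{eq:A}
A(n):=\left(\frac2\pi\right)^4\int_0^\infty
\bigl\{[\pi I_0(t)]^2-[K_0(t)]^2\bigr\}I_0(t)[K_0(t)]^5(2t)^{2n-1}\D t,
\quad n\in\mathbb Z_{>0},
\end{equation}
are integers.
\end{conjecture}

Zhou also obtained a conjugate of the sum rule, an explicit formula for $A(n)$,
and a two-parameter extension of Conjecture \ref{conj:BM} that had been observed
by Broadhurst and Roberts \cite[Conjecture 2]{Broadhurst2017}. His argument has
an analytic half and an arithmetic half.

The analytic half was first carried out with Hilbert transforms. Zhou remarked
in \cite[\S3.1]{Zhou} that the vanishing sum rules also follow from a contour
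integral of Hankel functions. In \cite[\S\S2.1 and 3]{ZhouSurvey}, prompted by
an observation of van Hoeij on the asymptotic expansion of $(I_0K_0)^4$, he
extended the contour method to the Crandall numbers. Cohomological proofs of the
vanishing sum rules are due to Fres\'an--Sabbah--Yu \cite{FSY} and Chuang
\cite{Chuang}.

The arithmetic half has, to our knowledge, always gone through the Domb numbers
\[
D_n=\sum_{k=0}^n\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}.
\]
One first imports an evaluation of $\IKM(1,3;2n+1)$ in terms of $D_n$
\cite[(55)--(56)]{BBBG}, and then has to show that $4^n$ divides $(n!)^2D_n$.
This divisibility fails term by term. Zhou derived it from a $_3F_2$ identity
that Rogers \cite[Theorem 3.1]{Rogers} obtained in connection with modular
forms. It also follows from a result of Beluhov \cite[Proposition 2]{Beluhov},
who gave one proof by sorting the summands according to their binary digits, and
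another based on a hypergeometric identity of Chan and Zudilin.

In this note we replace the whole arithmetic half by a few lines of algebra
(Lemma \ref{lm:square}), which rest on the identity
$p^3+q^3=(p+q)[(p+q)^2-3pq]$. That lemma is our contribution. For the analytic
half we use Zhou's contour method, arranged so that one application of Cauchy's
theorem covers every case (Proposition \ref{prop:moments}). The only facts about
Bessel functions that we quote are the three textbook properties in
\S\ref{subsec:basics}.

The two tools are established in \S\S\ref{subsec:contour}--\ref{subsec:square}.
We deduce Conjecture \ref{conj:B3G} and its conjugate in \S\ref{subsec:B3G}. In
\S\ref{subsec:Crandall} we deduce Conjecture \ref{conj:BM}, the explicit formula
and the two-parameter extension, for which we also find the exact denominators.

\section{A power series attached to modified Bessel functions}

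\subsection{Basic properties of $I_0$ and $K_0$}\label{subsec:basics}

Define a formal power series with positive rational coefficients by
\begin{equation}\label{eq:f}
f(x):=\sum_{k=0}^\infty a_kx^k,\qquad
a_k:=\frac{[(2k-1)!!]^3}{2^kk!}=\frac{[(2k)!]^3}{2^{4k}(k!)^4}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:rec}
a_0=1,\qquad 2k\,a_k=(2k-1)^3a_{k-1}\quad(k\ge1).
\end{equation}
We write $[x^n]F$ for the coefficient of $x^n$ in a series $F$. The following
properties are classical.

\begin{enumerate}
\item[(B1)] \cite[\S\S10.31, 10.34]{DLMF} The function $K_0$ continues
analytically to the Riemann surface of the logarithm. It is $O(|\log|z||)$ as
$z\to0$ with $|\arg z|\le\pi$, and
\[
K_0(e^{\pm\pi i}t)=K_0(t)\mp\pi iI_0(t),\qquad t>0.
\]
\item[(B2)] \cite[(10.40.2)]{DLMF} As $|z|\to\infty$, the function
$\sqrt{2z/\pi}\,e^zK_0(z)$ has an asymptotic expansion in non-negative powers
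of $1/z$, uniformly for $|\arg z|\le\pi$.
\item[(B3)] \cite[(10.40.6)]{DLMF} As $t\to+\infty$,
\[
I_0(t)K_0(t)\sim\sum_{k=0}^\infty\frac{a_k}{(2t)^{2k+1}}.
\]
\end{enumerate}
(The recursion \eqref{eq:rec} is what one gets by inserting the series in (B3)
into the equation $\vartheta^3y=4t^2(\vartheta+1)y$ satisfied by $y=I_0K_0$,
where $\vartheta=t\,\mathrm d/\mathrm dt$.)

\subsection{Bessel moments as coefficients}\label{subsec:contour}

On the closed lower half-plane with the origin removed, set
\[
\Phi(z):=\frac i\pi K_0(z)K_0(e^{\pi i}z),\qquad-\pi\le\arg z\le0.
\]
By (B1), for $t>0$ we have
\begin{equation}\label{eq:real}
\Phi(t)=\frac{K_0(t)}\pi\,[\pi I_0(t)+iK_0(t)],\qquad
\Phi(-t)=-\overline{\Phi(t)}.
\end{equation}
When (B2) is applied to the two factors of $\Phi$, the exponentials cancel and
the square roots combine to a constant multiple of $1/z$. So $\Phi$ has a
uniform asymptotic expansion in powers of $1/z$. Its coefficients can be read
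off on the positive axis, where $\Phi(t)=I_0(t)K_0(t)+O(e^{-2t})$ and (B3)
applies. Taking powers, we get for every $M\in\mathbb Z_{>0}$
\begin{equation}\label{eq:asymp}
\Phi(z)^M\sim\sum_{k=0}^\infty\frac{[x^k]f^M}{(2z)^{M+2k}}
\qquad\text{as }|z|\to\infty,\text{ uniformly for }-\pi\le\arg z\le0.
\end{equation}

\begin{proposition}[Moments of $\Phi^M$]\label{prop:moments}
Let $M\in\mathbb Z_{>0}$.
\begin{enumerate}
\item[(a)] For every integer $j$ with $0\le j\le M-2$,
\[
\int_0^\infty\RE[\Phi(t)^M]\,t^j\D t=0\ \ (M-j\text{ even}),\qquad
\int_0^\infty\IM[\Phi(t)^M]\,t^j\D t=0\ \ (M-j\text{ odd}).
\]
\item[(b)] For every integer $n\ge0$,
\[
\frac4\pi\int_0^\infty\IM[\Phi(t)^M]\,(2t)^{M-1+2n}\D t=[x^n]f^M.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For an integer $j\ge0$, put $g(z)=\Phi(z)^M(2z)^j$. Let $C_R$ be the semicircle
from $-R$ to $R$ in the lower half-plane. The singularity of $g$ at the origin
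is at most a power of a logarithm, so a small indentation there contributes
nothing in the limit. Thus \eqref{eq:real} and Cauchy's theorem give
\begin{equation}\label{eq:Cauchy}
\int_0^R\bigl[g(t)+(-1)^{M+j}\overline{g(t)}\bigr]\D t
=\int_{-R}^Rg(t)\D t=\int_{C_R}g(z)\D z.
\end{equation}
The integrand on the left is $2\RE g$ if $M+j$ is even, and $2i\IM g$ if $M+j$
is odd.

If $j\le M-2$, then $g(z)=O(|z|^{-2})$ by \eqref{eq:asymp}. The right side of
\eqref{eq:Cauchy} then tends to $0$ as $R\to\infty$, which proves (a).

If $j=M-1+2n$, then \eqref{eq:asymp} gives
\[
g(z)=(\text{an odd polynomial in }z)+\frac{[x^n]f^M}{2z}+O(|z|^{-3}).
\]
An odd polynomial integrates to zero along any path from $-R$ to $R$, and
$\int_{C_R}\mathrm dz/z=\pi i$. So the right side of \eqref{eq:Cauchy} tends to
$\frac{\pi i}2[x^n]f^M$, which proves (b).
\end{proof}

These integrals may be expanded by the binomial theorem. Indeed, by (B1)--(B3),
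each resulting integrand $I_0^{M-r}K_0^{M+r}t^j$ is integrable at $0$ and decays
exponentially at infinity if $r\ge1$. The term $r=0$ occurs only in (a), where
it is $O(t^{-2})$.

\subsection{Integrality of the square}\label{subsec:square}

The coefficients $1,\frac12,\frac{27}8,\frac{1125}{16},\dots$ of $f$ have
growing denominators, all of which disappear on squaring.

\begin{lemma}[Integrality of $f^2$]\label{lm:square}
We have $f^2\in\mathbb Z[[x]]$.
\end{lemma}

\begin{proof}
Let $h=\sum_k(2k+1)a_kx^k$, and write $f^2=\sum_nb_nx^n$ and
$h^2=\sum_nc_nx^n$. In sums over $k,\ell\ge0$, abbreviate $p=2k+1$ and
$q=2\ell+1$. By symmetry in $k$ and $\ell$,
\[
[x^n](fh)=\sum_{k+\ell=n}\frac{p+q}2\,a_ka_\ell=(n+1)b_n.
\]
The identity $h^2=(fh)^2/f^2$ therefore reads
\begin{equation}\label{eq:c}
\sum_nc_nx^n=\Bigl(\sum_n(n+1)b_nx^n\Bigr)^2\Big/\sum_nb_nx^n.
\end{equation}
Next, for $n\ge1$, the recursion \eqref{eq:rec} gives
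\[
2n\,b_n=\sum_{k+\ell=n}(2k+2\ell)\,a_ka_\ell
=\sum_{k+\ell=n-1}(p^3+q^3)\,a_ka_\ell.
\]
In the last sum $p+q=2n$, so $p^3+q^3=2n(4n^2-3pq)$. Cancelling $2n$ leaves
\begin{equation}\label{eq:b}
b_n=4n^2b_{n-1}-3c_{n-1}.
\end{equation}
Now suppose that $b_0,\dots,b_{n-1}$ are integers. Since $b_0=1$, the division
in \eqref{eq:c} introduces no denominators up to order $x^{n-1}$, so $c_{n-1}$
is an integer. By \eqref{eq:b}, so is $b_n$, and the lemma follows by induction.
\end{proof}

\begin{remark}
Equation \eqref{eq:b} is the coefficient form of a classical first integral of
Ermakov type. For $y=I_0K_0$, the Wronskian relation between $I_0$ and $K_0$
gives $4t^2y^2=1+2y\,\vartheta^2y-(\vartheta y)^2$. A linear differential
equation determines the $n$-th coefficient only after a division by a multiple
of $n$, as in \eqref{eq:rec}. The quadratic equation determines the coefficients
of $y^2$ with no such division.
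\end{remark}

\section{Proofs of the sum rules}

\subsection{The B$^3$G sum rule and its conjugate}\label{subsec:B3G}

\begin{theorem}[{Zhou \cite[\S3.1]{Zhou}}]\label{thm:B3G}
Let $n$ and $k$ be integers. If $n\ge2k\ge2$, then $Z_{2n,n-2k}=0$. If
$n-1\ge2k\ge2$, then
\[
Y_{2n,n-2k}:=\sum_{m=1}^{\lfloor(n+1)/2\rfloor}(-1)^m\binom n{2m-1}
\int_0^\infty[\pi I_0(t)]^{n-2m+1}[K_0(t)]^{n+2m-1}t^{n-2k-1}\D t=0.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:real} and the binomial theorem,
\[
Z_{2n,n-2k}=\pi^n\!\int_0^\infty\RE[\Phi(t)^n]\,t^{n-2k}\D t,\qquad
Y_{2n,n-2k}=-\pi^n\!\int_0^\infty\IM[\Phi(t)^n]\,t^{n-2k-1}\D t.
\]
Both vanish by Proposition \ref{prop:moments}(a).
\end{proof}

\subsection{Crandall numbers and their generalizations}\label{subsec:Crandall}

\begin{theorem}[{Zhou \cite[\S3.2]{Zhou}}]\label{thm:Crandall}
We have $A(1)=0$. For every $n\in\mathbb Z_{>0}$, the number $A(n+1)$ is a
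positive integer, and it equals
\begin{equation}\label{eq:explicit}
\frac1{2^{4(n-1)}}\sum_{m=1}^n\sum_{\ell=1}^m\sum_{k=1}^\ell
\frac{[(2n-2m)!]^3}{[(n-m)!]^4}\frac{[(2m-2\ell)!]^3}{[(m-\ell)!]^4}
\frac{[(2\ell-2k)!]^3}{[(\ell-k)!]^4}\frac{[(2k-2)!]^3}{[(k-1)!]^4}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:real}, $\IM\Phi^4=4\pi^{-3}(\pi^2I_0^2-K_0^2)I_0K_0^5$ on the
positive axis, so
\[
A(n)=\frac4\pi\int_0^\infty\IM[\Phi(t)^4]\,(2t)^{2n-1}\D t.
\]
Proposition \ref{prop:moments} with $M=4$ gives $A(1)=0$ and
$A(n+1)=[x^{n-1}]f^4$. This coefficient is positive because every $a_k$ is, and
it is an integer by Lemma \ref{lm:square}. Written out as
$\sum a_{n-m}a_{m-\ell}a_{\ell-k}a_{k-1}$, it is \eqref{eq:explicit}.
\end{proof}

For example, \eqref{eq:c} and \eqref{eq:b} give $c_0,\dots,c_3=1,3,36,1035$ and
\[
f^2=1+x+7x^2+144x^3+6111x^4+\cdots,\qquad
f^4=1+2x+15x^2+302x^3+12559x^4+\cdots,
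\]
in agreement with the values of $A(2),\dots,A(6)$ listed in \cite{OEIS}.

The other powers of $f$ are handled in the same way. Let $\nu_2$ denote the
$2$-adic valuation.

\begin{theorem}[Generalized Crandall numbers]\label{thm:general}
For $M,n\in\mathbb Z_{>0}$, the number
\[
S_{M,n}:=\frac4{\pi^{M+1}}\int_0^\infty
\IM\bigl\{[\pi I_0(t)+iK_0(t)]^M\bigr\}[K_0(t)]^M(2t)^{2n+M-3}\D t
\]
equals $[x^{n-1}]f^M$, and so is a positive rational number. If $M$ is even, it
is an integer. If $M$ is odd, its denominator in lowest terms is
$2^{\nu_2((2n-2)!)}$, which divides $4^{n-1}$.
\end{theorem}

\begin{proof}
The evaluation is Proposition \ref{prop:moments}(b), and the even case follows
from Lemma \ref{lm:square}. If $M$ is odd, then $f^{M-1}\in1+x\mathbb Z[[x]]$.
Hence $[x^{n-1}]f^M$ is $a_{n-1}$ plus an integer combination of the $a_k$ with
$k<n-1$. Since $a_k=[(2k-1)!!]^2\binom{2k}k4^{-k}$, the denominator of $a_k$
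divides $4^k$. By \eqref{eq:f}, it is therefore
$2^{\nu_2(2^kk!)}=2^{\nu_2((2k)!)}$. These powers of $2$ increase strictly with
$k$, so $[x^{n-1}]f^M$ has the same denominator as $a_{n-1}$.
\end{proof}

\begin{remark}
The two families in \cite[\S3.2]{Zhou} are $\alpha_n^{[m]}=S_{2m,n}$ and
$\beta_n^{[m]}=S_{2m-1,n}$. Theorem \ref{thm:general} thus contains Zhou's
results $\alpha_n^{[m]}\in\mathbb Z_{>0}$ and
$4^{n-1}\beta_n^{[m]}\in\mathbb Z_{>0}$. It also contains the
Broadhurst--Roberts statement, which asserts that $S_{M,n}$ for even $M$, and
$16^{n-1}S_{M,n}$ for odd $M$, are positive integers.
\end{remark}

\begin{remark}
The divisibility of Domb numbers, formerly an input, now becomes a consequence.
Zhou showed in \cite[\S3.2]{Zhou} that $b_n=(n!)^2D_n/4^n$, an identity that we
have not used above. It gives $\nu_2(D_n)=2s_2(n)+\nu_2(b_n)$, where $s_2(n)$ is
the binary digit sum of $n$. So Lemma \ref{lm:square} yields
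$\nu_2(D_n)\ge2s_2(n)$. Moreover, \eqref{eq:b} shows that
$f^2\equiv1+xh^2\pmod2$, and multiplication by $f^2$ turns this into
\[
\sum_nb_nx^{2n}\equiv\sum_nb_nx^n+\sum_nb_{2n}x^{4n+1}\pmod2.
\]
Thus $b_{2n}\equiv b_{4n+1}\equiv b_n$ and $b_{4n+3}\equiv0\pmod2$. It follows
that $\nu_2(D_n)=2s_2(n)$ exactly when the binary expansion of $n$ has no two
adjacent $1$s. This recovers \cite[Proposition 2]{Beluhov}.
\end{remark}

\end{document}
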